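\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

\title{On Orbits of Order Ideals of Minuscule Posets, by Way of Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Short proofs are given of the two cyclic sieving theorems of Rush and Shi for the Fon-Der-Flaass action. For a minuscule poset $P$, the proof is uniform and is carried out directly on the weights, without heaps, fully commutative elements, or Bruhat order.

For $P\times[2]$, it is shown uniformly that the $(h+1)$st power of the action is the identity, where $h$ is the Coxeter number. This replaces the computer verification of the exceptional cases and leaves a single count of noncrossing matchings to be done.
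\end{abstract}

\maketitle

\section{Introduction}

The Fon-Der-Flaass action, now usually called rowmotion, is the permutation $\Psi$ of the set $J(Q)$ of order ideals of a finite poset $Q$ that sends $I$ to the ideal generated by the minimal elements of $Q\setminus I$. Rush and Shi \cite{RS} discovered that, when $Q$ is a minuscule poset or the product of one with a two-element chain, its orbits can be read off from the polynomial $J(Q;q)=\sum_{I\in J(Q)}q^{|I|}$. The precise statement uses a notion of Reiner, Stanton, and White \cite{RSW}.

\medskip
\noindent\textbf{Definition.} Let $g$ be a permutation of order $n$ of a finite set $X$, and let $\zeta$ be a primitive $n$th root of unity. The triple $(X,X(q),\langle g\rangle)$ exhibits the \emph{cyclic sieving phenomenon} if $|\Fix(g^k)|=X(\zeta^k)$ for all integers $k$.
\medskip

Let $\lambda$ be a minuscule weight of a complex simple Lie algebra with Weyl group $W$ and Coxeter number $h$. Under the root order, the orbit $L=W\lambda$ is a distributive lattice. The \emph{minuscule poset} of $\lambda$ is the poset $P$ with $J(P)\cong L$. We reprove both main theorems of \cite{RS}.

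\begin{thm}\label{main1}
For every minuscule poset $P$, the triple $(J(P),J(P;q),\langle\Psi\rangle)$ exhibits the cyclic sieving phenomenon, and $\Psi$ has order $h$.
\end{thm}

\begin{thm}\label{main2}
For every minuscule poset $P$, the triple $(J(P\times[2]),J(P\times[2];q),\langle\Psi\rangle)$ exhibits the cyclic sieving phenomenon, and $\Psi$ has order $h+1$.
\end{thm}

The original proof of Theorem~\ref{main1} passes from weights to a Bruhat quotient, from there to Stembridge's heaps of fully commutative elements \cite{Stem}, and finally to a cyclic sieving theorem for cosets \cite[Theorem 1.6]{RSW}. Later accounts \cite{RW,Okada,Rush} speak of weights, but rest on the heap labeling or on the explicit list of labeled posets. The original proof of Theorem~\ref{main2} goes case by case. It quotes Striker and Williams \cite{SW} and \cite[Theorem 7.2]{RSW} for rectangles, refers to a separate report for the third infinite family, and uses a computer for $E_6$ and $E_7$. Mandel and Pechenik \cite{MP} later treated the last three of these cases by reducing them to finite sets of increasing tableaux.

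Our proofs go through two statements, each proved without regard to type.

\begin{thm}\label{secondary1}
The permutation $\Psi$ of $J(P)\cong L$ is conjugate to the permutation of $L$ given by a Coxeter element of $W$.
\end{thm}

\begin{thm}\label{secondary2}
On $J(P\times[2])$ we have $\Psi^{h+1}=1$.
\end{thm}

Theorem~\ref{secondary1}, and the plan of deducing Theorem~\ref{main1} from it, are due to Rush and Shi. The simplification is that everything needed from the theory of heaps follows in a few lines from the fact that a minuscule weight pairs with each coroot to give $0$ or $\pm1$ (Lemma~\ref{color}). We finish by writing down an eigenbasis. This is the argument of Springer \cite{Springer} and \cite{RSW}, specialized to our situation.

The uniform proof of Theorem~\ref{secondary2} is, as far as we know, new. An ideal of $P\times[2]$ is a pair of weights $\mu\le\nu$. We write $\nu-\mu$ as a sum of roots that do not interact, and show that each of these roots survives for exactly $h$ steps of the toggling process. In simply laced types this sum is Kac's generic decomposition \cite{Kac}, although we use no quiver theory. Rush \cite{Rush} recently used the same decomposition to prove cyclic sieving for \emph{piecewise-linear} rowmotion in height two. That map has order $h$ and is not the map of Theorem~\ref{main2}.

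Sections 2--4 contain the whole proof of Theorem~\ref{main1}. Section 5 proves Theorem~\ref{secondary2}, and Sections 6--9 count fixed points to obtain Theorem~\ref{main2}. The facts we quote are those listed at the start of Section 3, the $q$-Lucas theorem, and, in Sections 6--9 only, the following classification \cite{Proctor}.

\begin{itemize}
\item The \emph{first infinite family} consists of the rectangles $[a]\times[b]$, of type $A_{a+b-1}$, with $h=a+b$.
\item The \emph{second infinite family} consists of the posets $([a]\times[a])/S_2$, of type $B_a$, with $h=2a$.
\item The \emph{third infinite family} consists of the chains $[2k+1]$ with the middle element doubled, of type $D_{k+2}$, with $h=2k+2$.
\item The two \emph{exceptional cases}, of types $E_6$ and $E_7$, have $h=12$ and $h=18$, and top rank $h-2$.
\end{itemize}

\section{The Fon-Der-Flaass Action}

Let $Q$ be a nonempty finite poset with a rank function $r$: minimal elements have rank $0$, and covers raise the rank by $1$. The \emph{toggle} at $p\in Q$ adds $p$ to an ideal or removes it, provided the result is an ideal, and otherwise does nothing. Its effect depends only on $p$ and the neighbors of $p$ in the Hasse diagram. So the elements of a set containing no two neighbors may be toggled simultaneously.

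Call $f\colon Q\to\mathbb Z$ a \emph{level function} if $f\equiv r\pmod 2$ and $f$ differs by $\pm1$ on neighbors. Let $T_k$ toggle all elements of level $k$. The next lemma is due to Cameron and Fon-Der-Flaass \cite{CF} for $f=r$; see \cite{SW} for other levels.

\begin{lem}\label{conj}
For any level function, the product of the $T_k$ in any order is conjugate to $\Psi$. In particular, this holds for the map that toggles all elements of odd rank and then all elements of even rank.
\end{lem}

\begin{proof}
Since $T_j$ and $T_k$ commute unless $|j-k|=1$, the product depends only on which of $T_k,T_{k+1}$ comes first, for each $k$. Given $k$, it can therefore be written as $UV$ or $VU$, where $U$ collects the factors of index at most $k$. Exchanging $U$ and $V$ is a conjugation that reverses the choice at $k$ and no other. So all the products are conjugate. One of them is ``odd, then even,'' which does not depend on $f$.

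It remains to see that toggling by rank from the top down turns $I$ into $\Psi(I)$. When $p$ is reached, the elements above it agree with $\Psi(I)$ by induction, and the others agree with $I$. If an element above $p$ is present, then $p$ is present and stays. If not, $p$ ends up present exactly when it is minimal in $Q\setminus I$.
\end{proof}

\begin{rem}\label{order}
To prove cyclic sieving, it suffices to find $n$ with $\Psi^n=1$ and one primitive $n$th root of unity $\zeta$ with $|\Fix(\Psi^k)|=J(Q;\zeta^k)$ for all $k$. The other primitive roots follow by Galois conjugation. The order of $\Psi$ is then exactly $n$: the coefficients of $J(Q;q)$ are nonnegative and that of $q$ is positive, so $J(Q;\zeta^k)=J(Q;1)$ forces $\zeta^k=1$.
\end{rem}

\section{Minuscule Posets}

Let $\alpha_i$, $s_i$, $\omega_i$ $(i\in S)$ be the simple roots, simple reflections, and fundamental weights, in a Euclidean space $E$. For $\delta=\sum\delta_i\alpha_i$, write $\delta\ge0$ if every $\delta_i\ge0$. The root order on $L$ is given by $\mu\le\nu$ if $\nu-\mu\ge0$. Split the Dynkin diagram into two sets $S_0,S_1$ of pairwise nonadjacent nodes. Put $\sigma_t=\prod_{i\in S_t}s_i$, reading $t$ modulo $2$, and let $c=\sigma_0\sigma_1$. This is a Coxeter element, of order $h$. We use the following standard facts.

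\begin{enumerate}
\item[(F1)] For $\mu\in L$ we have $(\mu,\alpha_i^\vee)\in\{0,\pm1\}$. The poset $P$ has a least element and a rank function $r$ \cite{Proctor}.
\item[(F2)] The element $c$ does not have $1$ as an eigenvalue. It has an eigenvector $v\in E\otimes\mathbb C$ with eigenvalue $e^{2\pi i/h}$ whose stabilizer in $W$ is trivial \cite[\S\S3.16--3.19]{Hum}.
\item[(F3)] Let $R$ be the ring of polynomial functions on $E\otimes\mathbb C$. If $G$ is $W$ or a standard parabolic subgroup, with length generating function $G(q)$, then $R$ is free over $R^G$, and $R^G$ has Hilbert series $1/\big((1-q)^{|S|}G(q)\big)$ \cite[\S\S3.5, 3.6, 3.15]{Hum}.
\end{enumerate}
Two more facts are needed only for Theorem~\ref{main2}.
\begin{enumerate}
\item[(F4)] For every $t$, the product $\sigma_{t+h-1}\cdots\sigma_{t+1}\sigma_t$ is a reduced expression for the longest element $w_0$ \cite[Ch.~V, \S6, Ex.~2]{Bou}. In particular, $\sigma_{t+k}\cdots\sigma_{t+1}\alpha_i$ is a positive root for $i\in S_t$ and $0\le k<h$.
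\item[(F5)] With $[k]_q=(1-q^k)/(1-q)$, we have $J(P\times[2];q)=\prod_{p\in P}[r(p)+3]_q/[r(p)+1]_q$ \cite[Theorem 6]{Proctor}.
\end{enumerate}

We identify the ideals of $P$ with the weights in $L$. The coloring below goes back to Proctor \cite{Proctor}, and part (iv) is the weight form of \cite[Theorem 6.3]{RS}.

\begin{lem}\label{color}
\begin{enumerate}
\item[(i)] The covers in $L$ are the pairs $\mu<s_i\mu=\mu+\alpha_i$ with $(\mu,\alpha_i^\vee)=-1$.
\item[(ii)] Each $p\in P$ has a \emph{color} $i\in S$ such that adding $p$ to an ideal always adds $\alpha_i$ to the weight.
\item[(iii)] Neighbors in $P$ have colors that are adjacent in the Dynkin diagram.
\item[(iv)] Toggling all elements of color $i$ acts on $L$ as $s_i$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Such pairs are clearly covers. Conversely, let $\nu$ cover $\mu$, and put $\delta=\nu-\mu$. As $(\delta,\delta)>0$, some $i$ has $\delta_i>0$ and $(\delta,\alpha_i)>0$. By (F1), either $s_i\mu=\mu+\alpha_i$ or $s_i\nu=\nu-\alpha_i$. That weight lies in the interval $[\mu,\nu]$, so $\nu=\mu+\alpha_i=s_i\mu$.

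(ii) Suppose that adding $p$ to $I$ contributes $\alpha_i$, and adding another element $p'$ to $I$ contributes $\alpha_j$. Then $i\ne j$, and adding both contributes a sum of two simple roots involving both $\alpha_i$ and $\alpha_j$. So adding $p$ to $I\cup\{p'\}$ again contributes $\alpha_i$. Every ideal to which $p$ can be added is reached from $\{x:x<p\}$ by such steps.

(iii) Let $p'$, of color $j$, cover $p$, of color $i$, and let $\mu$ be the ideal $\{x:x<p'\}\setminus\{p\}$. The interval $[\mu,\mu+\alpha_i+\alpha_j]$ has just three elements. By (i), $\mu+\alpha_i$ pairs to $1$ with $\alpha_i^\vee$ and to $-1$ with $\alpha_j^\vee$, so $i\neq j$. If $(\alpha_i,\alpha_j)=0$, then $s_j\mu=\mu+\alpha_j$ would be a fourth element.

(iv) By (iii), these elements may be toggled simultaneously. By (i) and (ii), none of the toggles moves $\mu$ if $s_i\mu=\mu$. Otherwise exactly one does, and it produces $s_i\mu$.
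\end{proof}

Name the two classes so that the least element of $P$ has its color in $S_0$. By (iii), every element of rank $t$ then has its color in $S_t$.

\section{The Main Results}

\subsection{Proof of Theorem~\ref{secondary1}}
By Lemma~\ref{color}(iv), toggling the odd ranks is $\sigma_1$ and toggling the even ranks is $\sigma_0$. By Lemma~\ref{conj}, $\Psi$ is conjugate to $\sigma_0\sigma_1=c$. \qed

\subsection{Proof of Theorem~\ref{main1}}
Let $\lambda_0$ be the least weight in $L$. Its stabilizer $G$ is a standard parabolic subgroup. By Lemma~\ref{color}(i), the cardinality of the ideal $\mu$ is the least length of an element $w$ with $w\lambda_0=\mu$. Hence $J(P;q)=W(q)/G(q)$.

The graded $R^W$-module $R^G$ is a direct summand of $R$, so it is free. Let $f_1,\dots,f_N$ be a homogeneous basis. By (F3),
\[
\sum_j q^{\deg f_j}=W(q)/G(q)=J(P;q),
\]
and in particular $N=|L|$.

Take $v$ as in (F2), and put $\zeta=e^{2\pi i/h}$. Each $f\in R^G$ defines a function on $L$ by
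\[
\bar f(w\lambda_0)=f(w^{-1}v).
\]
Every function on $L$ arises this way: the points $w^{-1}v$ are distinct, so we may interpolate by a polynomial and average over $G$. Elements of $R^W$ give constant functions. Thus $\bar f_1,\dots,\bar f_N$ span the functions on $L$, and so form a basis. Since $cv=\zeta v$,
\[
\bar f_j(c^{-1}\mu)=\zeta^{\deg f_j}\,\bar f_j(\mu).
\]
The trace of $c^k$ on the functions on $L$ is therefore $J(P;\zeta^k)$. It is also $|\Fix(c^k)|$. Theorem~\ref{secondary1} and Remark~\ref{order} complete the proof. \qed

\section{Pairs of Weights}

An ideal of $P\times[2]$ is a pair $(\mu,\nu)$ in $L$ with $\mu\le\nu$, where $\nu$ is the layer $P\times\{1\}$ and $\mu$ is the layer $P\times\{2\}$. By Lemma~\ref{color}, toggling color $i$ in one layer applies $s_i$ to that weight if the inequality survives, and otherwise does nothing. Let $A_t$ toggle all colors of $S_t$ in the layer $\mu$, and let $B_t$ do the same in the layer $\nu$. Theorem~\ref{secondary2} will follow from a reciprocity law.

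\begin{prop}\label{recip}
If $(\mu_{t+1},\nu_{t+1})=B_tA_t(\mu_t,\nu_t)$ for all $t$, then $\nu_{t+h}=w_0\mu_t$ for all $t$.
\end{prop}

Say that a vector $\delta\ge0$ \emph{avoids} $i$ if $\delta_j=0$ for $j=i$ and for all $j$ adjacent to $i$.

\begin{lem}\label{local}
Let $\mu\le\nu$ in $L$, and put $\delta=\nu-\mu$.
\begin{enumerate}
\item[(i)] If $\delta_i=0$ and $(\mu,\alpha_i^\vee)=-1$, then $\delta$ avoids $i$ and $(\nu,\alpha_i^\vee)=-1$.
\item[(ii)] If $s_i\delta\not\ge0$, then $\delta-\alpha_i$ is nonnegative and avoids $i$, and $(\nu,\alpha_i^\vee)=1$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $N=-\sum_{j\ne i}\delta_j(\alpha_j,\alpha_i^\vee)$. This is a nonnegative integer, and it is zero only if $\delta_j=0$ for all $j$ adjacent to $i$. We have
\[
(\nu,\alpha_i^\vee)-(\mu,\alpha_i^\vee)=2\delta_i-N,\qquad (s_i\delta)_i=N-\delta_i .
\]
In case (i), (F1) gives $N=0$. In case (ii), $N<\delta_i$ and $2\delta_i-N\le2$, so $\delta_i=1$ and $N=0$.
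\end{proof}

We speak of a \emph{birth} at $i$ in case (i) and of a \emph{death} at $i$ in case (ii). Suppose we toggle color $i$ first in $\mu$ and then in $\nu$. The first toggle is blocked exactly at a birth, and then the second raises $\nu$. Otherwise $\mu$ becomes $s_i\mu$, and the second toggle is blocked exactly at a death. Distinct colors in $S_t$ do not affect one another. So, if $\mathcal B,\mathcal D\subseteq S_t$ are the sets of births and deaths, then $B_tA_t$ replaces $\nu$ and $\delta$ by
\begin{equation}\label{step}
\nu'=\sigma_t\Big(\nu-\sum_{i\in\mathcal D}\alpha_i\Big),\qquad
\delta'=\sigma_t\Big(\delta-\sum_{i\in\mathcal D}\alpha_i\Big)+\sum_{i\in\mathcal B}\alpha_i .
\end{equation}

Define $\langle x,y\rangle=(x,(1-c)^{-1}y)$, a version of the Euler form. Call $x$ and $y$ \emph{separated} if $\langle x,y\rangle=\langle y,x\rangle=0$.

\begin{lem}\label{sep}
Both $\sigma_0$ and $\sigma_1$ preserve separation. A vector $x\ge0$ is separated from $\alpha_i$ if and only if it avoids $i$.
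\end{lem}

\begin{proof}
We have $\langle y,x\rangle=(x,(1-c^{-1})^{-1}y)$. Since $\sigma_tc\sigma_t=c^{-1}$, it follows that $\langle\sigma_tx,\sigma_ty\rangle=\langle y,x\rangle$, which proves the first claim. It also follows that $\langle x,y\rangle+\langle y,x\rangle=(x,y)$. Now $(1-c)\omega_i=\alpha_i$ for $i\in S_0$, and $(1-c^{-1})\omega_i=\alpha_i$ for $i\in S_1$. So one of $\langle x,\alpha_i\rangle$ and $\langle\alpha_i,x\rangle$ equals $(x,\omega_i)$. Separation from $\alpha_i$ thus means $x_i=0$ and $(x,\alpha_i)=0$. For $x\ge0$, this says that $x$ avoids $i$.
\end{proof}

A \emph{splitting} of $\delta$ is a set of pairwise separated positive roots with sum $\delta$.

\begin{lem}\label{split}
Let $\mu\le\nu$ in $L$, and put $\delta=\nu-\mu$.
\begin{enumerate}
\item[(i)] A splitting of $\delta$ contains $\alpha_i$ if and only if $s_i\delta\not\ge0$.
\item[(ii)] A splitting of $\delta$ exists.
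\end{enumerate}
\end{lem}

\begin{proof}
(i) If $\alpha_i$ is a member, the other members avoid $i$, so $(s_i\delta)_i=-1$. If it is not, $s_i$ keeps every member positive.

(ii) We induct on $(\delta,\delta)$, and may assume $\delta\neq0$. Suppose first that $s_i\delta\not\ge0$ for some $i$. By Lemma~\ref{local}(ii), the vector $\delta-\alpha_i=s_i\nu-\mu$ is nonnegative and avoids $i$. It is orthogonal to $\alpha_i$, hence shorter than $\delta$, so it has a splitting. The members of that splitting avoid $i$, and we may adjoin $\alpha_i$.

In general, apply $\sigma_0,\sigma_1,\sigma_0,\dots$ in turn to both weights, and stop just before their difference first fails to be nonnegative. This happens because $w_0\delta\not\ge0$. The difference reached has the same length as $\delta$, and it has a splitting by the case just treated. We carry this splitting back one step at a time. If $\Gamma$ splits $\epsilon$ and $\sigma_t\epsilon\ge0$, then by (i) $\Gamma$ contains no $\alpha_i$ with $i\in S_t$. So $\sigma_t\Gamma$ consists of positive roots, and it splits $\sigma_t\epsilon$.
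\end{proof}

\begin{proof}[Proof of Proposition~\ref{recip}]
Write $\delta_{(s)}=\nu_s-\mu_s$, and let $\mathcal B_s,\mathcal D_s\subseteq S_s$ be the births and deaths at step $s$. Choose a splitting $\Gamma_t$ of $\delta_{(t)}$, and for $s\ge t$ define
\[
\Gamma_{s+1}=\sigma_s\big(\Gamma_s\setminus\{\alpha_i:i\in S_s\}\big)\ \cup\ \{\alpha_i:i\in\mathcal B_s\}.
\]
We check inductively that $\Gamma_{s+1}$ splits $\delta_{(s+1)}$. By Lemma~\ref{split}(i), the roots removed from $\Gamma_s$ are the $\alpha_i$ with $i\in\mathcal D_s$, so the sum is correct by \eqref{step}. The other roots remain positive and separated under $\sigma_s$. If $i\in\mathcal B_s$, then $\delta_{(s)}$ avoids $i$. Hence each $\gamma\in\Gamma_s$ is separated from $\alpha_i$, and so $\sigma_s\gamma$ is separated from $\sigma_s\alpha_i=-\alpha_i$. Finally, distinct simple roots from $S_s$ are separated.

Each root is thus carried along by the maps $\sigma_s$, and it is removed at the step that would make it negative. Consider the steps $s=t,\dots,t+h-1$. By (F4), every root of $\Gamma_t$ is removed during these steps, and no root born during them is removed. So the deaths in this range correspond exactly to the members of $\Gamma_t$. Iterating the first formula of \eqref{step} gives
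\[
\nu_{t+h}=\sigma_{t+h-1}\cdots\sigma_t\Big(\nu_t-\sum_{\gamma\in\Gamma_t}\gamma\Big)=w_0\mu_t. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{secondary2}}
Put $C_t=A_tB_{t+1}=B_{t+1}A_t$. Then $C_0$ toggles the odd ranks of $P\times[2]$ and $C_1$ toggles the even ranks, so $\Psi$ is conjugate to $C_1C_0$. Starting from any ideal $(\mu_0,\nu_0)$, define $(\mu_{t+1},\nu_{t+1})=C_t(\mu_t,\nu_t)$ for all $t\in\mathbb Z$. Performing the two halves of each $C_t$ separately, we find
\[
(\mu_{t+1},\nu_{t+2})=B_tA_t(\mu_t,\nu_{t+1}),\qquad
(\mu_t,\nu_{t-1})=B_tA_t(\mu_{t+1},\nu_t).
\]
Apply Proposition~\ref{recip} to the first sequence, and to the second with time reversed. This gives
\[
\nu_{t+h+1}=w_0\mu_t,\qquad \mu_{t+h+1}=w_0\nu_t .
\]
Hence $(\mu_{2h+2},\nu_{2h+2})=(\mu_0,\nu_0)$, that is, $(C_1C_0)^{h+1}=1$. \qed

\medskip
From now on, $n=h+1$ and $F(q)=J(P\times[2];q)$. The maps $\Psi^k$ and $\Psi^{\gcd(k,n)}$ have the same fixed points. By Remark~\ref{order}, Theorem~\ref{main2} therefore reduces to the following claim: if $n=d\ell$ with $d>1$, and $\xi$ is a primitive $d$th root of unity, then
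\begin{equation}\label{goal}
|\Fix(\Psi^\ell)|=F(\xi).
\end{equation}
Outside the first family, both sides will turn out to be zero.

\section{Proof of Theorem~\ref{main2} for the First Infinite Family}\label{first}

Let $P=[a]\times[b]$, so that $n=a+b+1$. Noncrossing models for this case are due to Cameron and Fon-Der-Flaass \cite{CF} and to Striker and Williams \cite{SW}, and the count is equivalent to \cite[Theorem 7.2]{RSW}. We give direct proofs of both.

\subsection{Rotating a matching}
A weight is now a word of $h$ signs, $a$ of them $+$. The root order compares partial sums, and $s_i$ exchanges the letters $i$ and $i+1$. Encode $(\mu,\nu)$ by $u=\nu$ and $v=-\mu$. The condition $\mu\le\nu$ becomes $\sum_{j\le i}(u_j+v_j)\ge0$ for all $i$, with equality at $i=h$. Equivalently,
\[
D(u,v)={+}\,u_1v_1u_2v_2\cdots u_hv_h\,{-}
\]
is a Dyck word. Number its positions $0,\dots,2n-1$, and pair its letters as parentheses. Ideals of $P\times[2]$ then correspond to noncrossing perfect matchings of $2n$ points on a circle whose Dyck words have $a$ plus signs in odd positions. Rotation of the matching by one step is the map $\rho({+}\,U\,{-}\,V)=U\,{+}\,V\,{-}$, where $U$ and $V$ are Dyck words.

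\begin{lem}\label{rot}
The action $\Psi$ is conjugate to $\rho^2$.
\end{lem}

\begin{proof}
Give $(p,z)\in P\times[2]$ the level $z+(\text{color of }p)$, shifted by a constant if the parity requires it. Toggling the levels in increasing order is the same as toggling the colors $1,\dots,h-1$ in $u$ and then in $v$. Let $u'$ be the result of the first sweep. By Lemma~\ref{conj} and the symmetry between $u$ and $v$, it suffices to prove $D(v,u')=\rho D(u,v)$.

Write $u_{h+1}$ for the final minus sign of $D(u,v)$, and let $u_k$ be the partner of the initial plus sign. The sweep carries $u_1$ to the right, and a minus sign moving right is never blocked. So if $k=1$, then $u_1$ travels to the end. If $k>1$, then $u_1$ is a plus sign. Moving it past $u_{i+1}$ makes the $i$th partial sum equal to the height of $D(u,v)$ just after $u_{i+1}$, less $2$. It therefore advances to position $k-1$ and stays there, after which $u_k$ travels to the end if $k\le h$. In all cases, $D(v,u')$ is the word $u_1v_1\cdots u_hv_hu_{h+1}\,{-}$ with $u_k$ changed to a plus sign. This is $\rho D(u,v)$.
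\end{proof}

\subsection{Counting symmetric matchings}
Consider a noncrossing matching fixed by $\rho^{2\ell}$. It has no diameter. Indeed, for $d>2$ a diameter would cross its image, and for $d=2$ it would join points of equal parity, which no chord does. Mark the beginning of the shorter arc of each chord with $+$ and its end with $-$. We get a word $(z_s)_{s\in\mathbb Z}$ of period $2\ell$, with sum zero over a period. Conversely, pairing parentheses in any such word joins positions less than $2\ell\le n$ apart, and yields a fixed matching. These constructions are mutually inverse.

Suppose a period has $j$ plus signs in odd positions, and hence $j$ minus signs in even positions. There are $\binom{\ell}{j}^2$ such words. The number of shorter arcs passing over the gap between positions $-1$ and $0$ is
\[
\kappa=-\min_{s\ge0}\,(z_0+\dots+z_{s-1}).
\]
The Dyck word is obtained from $z_0\cdots z_{2n-1}$ by exchanging the two marks on each of these $\kappa$ chords. The arcs are nested, and their beginnings alternate in parity, the innermost being odd. So the Dyck word has $dj$ plus signs in odd positions if $\kappa$ is even, and $dj-1$ if $\kappa$ is odd.

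It follows that $\Psi^\ell$ has no fixed points unless $d\mid a$ or $d\mid a+1$. The latter means $d\mid b$, so by symmetry it remains to treat $a=dj$. We must count the words with $\kappa$ even, which we do in the manner of the cycle lemma.

Let $x_i$ count the plus signs among $z_1,z_3,\dots,z_{2i-1}$, and let $y_i$ count the minus signs among $z_0,z_2,\dots,z_{2i-2}$. Put $M(s)=\min_{i\ge0}(x_i-y_{i+s})$. Then $M(s)-M(s+1)\in\{0,1\}$ and $M(0)-M(\ell)=j$. The partial sums of $z$ are the numbers $2(x_i-y_i)$ and $2(x_i-y_{i+1})+1$, so $\kappa$ is even if and only if $M(1)=M(0)$. Shifting the letters in even positions cyclically by $s$ places turns this condition into $M(s+1)=M(s)$. That holds for exactly $\ell-j$ of the shifts $s=0,\dots,\ell-1$. Therefore
\[
|\Fix(\Psi^\ell)|=\frac{\ell-j}{\ell}\binom{\ell}{j}^2=\binom{\ell}{j}\binom{\ell-1}{j}.
\]

\subsection{Evaluating the polynomial}
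The product (F5) telescopes to
\[
F(q)=\frac1{[a+1]_q}\qbin{n}{a}\qbin{n-1}{a}.
\]
The $q$-Lucas theorem \cite{Olive} says that $\qbin{xd+y}{x'd+y'}=\binom{x}{x'}\qbin{y}{y'}$ at $q=\xi$ whenever $0\le y,y'<d$. Thus $F(\xi)=0$ if $d$ divides neither $a$ nor $a+1$, and $F(\xi)=\binom{\ell}{j}\binom{\ell-1}{j}$ if $a=dj$. This proves \eqref{goal}. \qed

\section{Proof of Theorem~\ref{main2} for the Second Infinite Family}

Here $n=2a+1$, so $d$ divides neither $a$ nor $a+1$. As in \cite{RS}, we regard the ideals of $P\times[2]$ as the symmetric ideals of $[a]\times[a]\times[2]$, an identification that commutes with $\Psi$. By Section~\ref{first}, $\Psi^\ell$ has no fixed points. By (F5), $F(q)=\qbin{2a+1}{a}$, which vanishes at $\xi$. \qed

\section{Proof of Theorem~\ref{main2} for the Third Infinite Family}

Here $n=2k+3$, so $d$ divides neither $2$ nor $k+1$. By (F5),
\[
F(q)=\frac{[2k+2]_q\,[2k+3]_q\,[k+3]_q}{[2]_q\,[k+1]_q},
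\]
and so $F(\xi)=0$.

Exchanging the two middle elements of $P$ commutes with $\Psi$. The ideals invariant under this exchange behave as the ideals of $[1]\times[2k+1]\times[2]$, so by Section~\ref{first} none of them is fixed by $\Psi^\ell$. To list the others, write $H$ for either ideal of $P$ of size $k+1$, and $K_j$ for the unique ideal of size $j\ne k+1$. Up to the exchange, the remaining pairs $(\mu,\nu)$ form a single cycle under $\Psi$:
\[
(H,H)\to(K_0,H)\to\dots\to(K_k,H)\to(H,K_{k+2})\to\dots\to(H,K_{2k+2})\to(H,H).
\]
This cycle has length $n$, so $\Psi^\ell$ fixes none of these ideals either. \qed

\section{Proof of Theorem~\ref{main2} for the Exceptional Cases}

Here $n$ is $13$ or $19$, a prime, so $d=n$ and $\ell=1$. The map $\Psi$ has no fixed points, because the maximal elements of $\Psi(I)$ lie outside $I$, and $\Psi(\emptyset)\ne\emptyset$. In (F5), an element of top rank contributes $[n]_q$ to the numerator, while each denominator is $[j]_q$ with $j<n$. Hence $F(\xi)=0$. This completes the proof of Theorem~\ref{main2}. \qed

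\end{document}
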